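\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{center}
{\Large\bf Topology of the Phase Moduli Space of Supertubes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.7cm}

\begin{quote}
We study the space of BPS supertubes with the D0 charge, the F1 charge and
every component of the angular momentum held fixed. We show that, for any
nonzero angular momentum, this space is homotopy equivalent to an explicit
compact space built from Schubert cells. For a single spin $J$ the answer is
the weighted projective space $\mathbb{CP}(1,2,\dots,k)$ with
$k=\lfloor Q_0Q_1/J\rfloor$. For general spins we also find the fundamental
group, which can have torsion, and the charges at which the topology changes.
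\end{quote}

\section{Introduction}

A supertube is a tubular D2-brane which carries D0 and F1 charges $Q_0$ and
$Q_1$ and preserves eight supercharges~\cite{MT}. Its cross section may be any
curve in $\mathbb{R}^8$~\cite{MNT}. The supertubes with given charges and
angular momentum form the phase moduli space of Bak, Hyakutake and
Ohta~\cite{BHO}. For a planar cross section with angular momentum $J$, they
showed that this space is a point when $Q_0Q_1=J$, and they connected its points
by explicit flat directions when $Q_0Q_1>J$. The moduli were quantized and
counted in Refs.~\cite{PM,BHKO,Rychkov}, in agreement with the chiral string
description of two-charge states~\cite{LM}.

What does this space look like as a whole? One would like to know whether a
closed path of flat deformations can be shrunk, whether there are higher
cycles, and how the answers depend on the charges. These questions are hardest
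when the tube spins in several planes. The angular momentum is then a two-form
$L^{ij}$ with skew eigenvalues $J_1\ge\dots\ge J_r>0$, $r\le4$, and fixing it
imposes 28 quadratic constraints on the curve.

Some partial answers can be read off from sub-Riemannian geometry, where closed
curves with prescribed projected areas appear as horizontal paths in a free
step-two Carnot group. Brockett's distance formula~\cite{Brockett} (see also
Proposition 15 of Ref.~\cite{RS}) translates into the sharp existence bound
$Q_0Q_1\ge J_1+2J_2+\dots+rJ_r$. The stationary points and minimizers of a finite
dimensional version of this variational problem are described in
Ref.~\cite{Son}. The work closest to ours is that of Agrachev, Gentile and
Lerario~\cite{AGL}, who studied paths of bounded Dirichlet energy in step-two
groups. For planar curves they found the homotopy type of a sphere. For
several area constraints they bounded the growth of the total Betti number, and
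for two constraints they computed its leading term. To our knowledge the
homotopy type itself has not been found for a general $L^{ij}$.

In this note we determine it for all charges and every nonzero $L^{ij}$,
including those with repeated or vanishing eigenvalues. Take the Schubert cells
of a flag manifold, labeled by distinct positive integers $w_1,\dots,w_r$, and
keep those with
\begin{equation}
w_1J_1+\dots+w_rJ_r\le Q_0Q_1 .
\end{equation}
We shall show that the phase moduli space is homotopy equivalent to the unitary
frame bundle over these cells, divided by a circle action. It follows that the
space is connected whenever it is nonempty, and that its topology changes
on the walls $Q_0Q_1=\sum_aw_aJ_a$ and nowhere else. Even the planar moduli space
of Ref.~\cite{BHO} is contractible only for $Q_0Q_1<2J$. With four equal spins
and $10J\le Q_0Q_1<11J$, the fundamental group is $\mathbb{Z}_{10}$.

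The main tool is a set of coordinates which solves the angular momentum
constraints and in which $Q_0Q_1$ is monotonic along rays. No expansion about a
circular tube is made. Open supertubes are treated at the same time.

In Section 2 we set up the moduli space and state the result precisely.
Section 3 contains the proof. In Section 4 we extract the homotopy groups, the
walls and the Betti numbers of the space of shapes. We conclude in Section 5.

\section{BPS Equations and the Phase Moduli Space}

Let $\vec x(\phi)$ be the cross section, and let $B$ and $\Pi$ be the D0 and F1
densities. We write $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f\,d\phi$.
The BPS equation and the conserved charges are~\cite{BHO}
\begin{equation}
\Pi B=T_2|\vec x'|^2,\qquad Q_0=\langle B\rangle,\qquad Q_1=\langle\Pi\rangle,
\qquad L^{ij}=T_2\langle x^i{x^j}'-x^j{x^i}'\rangle ,
\end{equation}
where $T_2$ is the D2-brane tension. We consider a single tube with $B>0$.
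Self-intersections and zeros of $\Pi$ are allowed, as in the chiral string
description. Configurations related by a translation, or by an orientation
preserving reparametrization, are identified.

We choose $\phi$ so that $B=Q_0$, and absorb $\sqrt{T_2}$ into $\vec x$. The BPS
equation then fixes $\Pi$, and only the curve remains. Let $\cH$ be the Hilbert
space of real periodic functions with $\langle f\rangle=0$ and finite squared
norm $\langle f'^2\rangle$, and put $\omega(f,g)=\langle fg'-gf'\rangle$.
For a closed tube, $Q_0Q_1=\langle|\vec x'|^2\rangle$ and
$L^{ij}=\omega(x^i,x^j)$. For an open tube winding a circle of radius $R_1$, the
compact coordinate is $\sqrt{T_2}R_1\phi+u$ with $u\in\cH$, and only the
$L^{ij}$ of the other seven directions are fixed. Both cases are of the form
\begin{equation}
\Lambda(N)=\big\{(x,u)\in\cH^d\times\cH^{d'}:\ \omega(x^i,x^j)=L^{ij},\quad
\langle|x'|^2+|u'|^2\rangle=N\big\}.
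\label{Lam}
\end{equation}
Closed tubes have $(d,d')=(8,0)$ and $N=Q_0Q_1$, and planar closed tubes have
$(d,d')=(2,0)$. Open tubes have $(d,d')=(7,1)$ and $N=Q_0Q_1-T_2R_1^2$. We keep
$d$ and $d'$ arbitrary, and call the quantity set equal to $N$ in (\ref{Lam})
the level. The shifts $\phi\to\phi+\theta$ are a residual gauge symmetry, so
the phase moduli space is
\begin{equation}
\cM(N)=\Lambda(N)/U(1).
\end{equation}

We assume $L\ne0$ and choose orthonormal axes in which its only nonzero entries
above the diagonal are $L^{2a-1,2a}=J_a$, with $J_1\ge\dots\ge J_r>0$. Define
\begin{equation}
J=\mathrm{diag}(J_1,\dots,J_r),\qquad g_a=J_a-J_{a+1},\qquad
\cA=\{a:g_a>0\},
\end{equation}
where $J_{r+1}=0$. The elements of $\cA$ mark the ends of the blocks of equal
spins, and $g_r=J_r>0$. Let $K\subset U(r)$ be the group of matrices commuting
with $J$. It is a product of unitary groups, one for each block, and acts by
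rotations which preserve $L$.

We next describe the compact model. A {\it label} is a sequence
$w=(w_1,\dots,w_r)$ of distinct positive integers, increasing within each
block. We set
\begin{equation}
\varepsilon(w)=\sum_aJ_aw_a,\qquad
\ell(w)=\sum_a(w_a-1)-\#\{(b,a):b<a,\ w_b<w_a\}.
\end{equation}
The numbers $\varepsilon(w)$ will be called {\it walls}.

Consider complex matrices $U$ with $r$ orthonormal rows and with columns
$n=1,2,\dots$, finitely many of them nonzero. Let $F_a(U)$ be the span of the
first $a$ rows. The degree of a nonzero row vector is the position of its last
nonzero entry. By Gaussian elimination there is a unique label $w(U)$ such that,
for each $a\in\cA$, the degrees occurring in $F_a(U)$ are $w_1,\dots,w_a$.
The class of $U$ modulo $K$ is the flag $(F_a)_{a\in\cA}$, and the flags with
label $w$ form the Schubert cell $\mathbb{C}^{\ell(w)}$. Put
\begin{equation}
Z(N)=\{U:\varepsilon(w(U))\le N\},\qquad X(N)=Z(N)/K .
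\end{equation}
Only the first
\begin{equation}
k=\lfloor N/J_r\rfloor
\end{equation}
columns of such a $U$ can be nonzero. We shall see that $Z(N)$ is compact. Hence
$X(N)$ is a finite union of Schubert varieties, with one cell of real dimension
$2\ell(w)$ for each label with $\varepsilon(w)\le N$, and $Z(N)$ is a principal
$K$-bundle over it. The circle acts by $U\to Ue^{i\theta D}$, where
$D=\mathrm{diag}(1,2,3,\dots)$.

\medskip
\noindent{\bf Main result.} {\it For every $L\ne0$ and every $N$, there is a
$U(1)$-equivariant homotopy equivalence between $\Lambda(N)$ and $Z(N)$.
In particular,}
\begin{equation}
\cM(N)\simeq Z(N)/U(1).
\label{main}
\end{equation}

Before turning to the proof, let us look at a single spin. For $r=1$, $Z(N)$ is
the unit sphere in $\mathbb{C}^k$, and the circle acts with weights $1,\dots,k$.
Thus closed tubes have
\begin{equation}
\cM\simeq\mathbb{CP}(1,2,\dots,k),\qquad k=\lfloor Q_0Q_1/J\rfloor ,
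\end{equation}
whether or not they may leave the plane. The sphere is the one found in
Ref.~\cite{AGL} for parametrized planar curves of bounded energy. The quotient
has the rational homology of $\mathbb{CP}^{k-1}$. It is a point for
$J\le Q_0Q_1<2J$ and a two-sphere for $2J\le Q_0Q_1<3J$. A new cycle appears each
time a multiply wound circle becomes an allowed cross section.

\section{Reduction to Schubert Cells}

We first remove the transverse coordinates and the negative frequency modes, and
then the high modes of positive frequency. In this section $N$ is fixed, and
equivariance refers to $U(1)$ unless another group is named.

\subsection{Solving the angular momentum constraints}

Put $z_a=x^{2a-1}+ix^{2a}$ for $a\le r$, and collect all the other coordinates,
including $u$, into $y$. Expand
\begin{equation}
z=\sum_{n\ge1}\frac1{\sqrt n}\big(A_ne^{in\phi}+C_ne^{-in\phi}\big),
\end{equation}
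and regard $A_n,C_n\in\mathbb{C}^r$ as the columns of matrices $A$ and $C$.
For such matrices we use the norm $\|A\|^2=\tr ADA^\dagger$. The constraints on
$z$ are $\omega(z_a,\bar z_b)=-2iJ_a\delta_{ab}$ and $\omega(z_a,z_b)=0$, that is
\begin{equation}
AA^\dagger-CC^\dagger=J,\qquad AC^T=CA^T .
\label{AC}
\end{equation}
The level of $z$ is $\cE=\|A\|^2+\|C\|^2$.

We call an $r\times r$ matrix {\it triangular} if it is block lower triangular
and its diagonal blocks are Hermitian and positive. By the Cholesky
factorization, a positive matrix equals $GG^\dagger$ for exactly one triangular
$G$, which depends smoothly on it. Triangularity is preserved by inversion, by
multiplication with powers of $J$, and by conjugation with $K$.

Since $AA^\dagger\ge J$, we may write $AA^\dagger=GG^\dagger$ and define
$U=G^{-1}A$, $V=G^{-1}C$. Then (\ref{AC}) gives
\begin{equation}
UU^\dagger=1,\qquad UV^T=VU^T,\qquad VV^\dagger<1 ,
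\label{UV}
\end{equation}
and $1-VV^\dagger=RR^\dagger$ with the triangular matrix $R=G^{-1}J^{1/2}$.
Conversely, a pair obeying (\ref{UV}) determines $R$, hence $G=J^{1/2}R^{-1}$,
and $(GU,GV)$ solves (\ref{AC}). So $(U,V)$ are global coordinates on the
solutions of (\ref{AC}). For fixed $U$ the second condition in (\ref{UV}) is
linear in $V$, and we denote its solution space by $\mathcal{F}_U$. The group
$K$ multiplies $U$ and $V$ from the left, and the circle acts by
$(U,V)\to(Ue^{i\theta D},Ve^{-i\theta D})$.

Let $U_a,V_a$ consist of the first $a$ rows of $U,V$, and let $\chi_a$ project
$\mathbb{C}^r$ onto its first $a$ coordinates, so that
$J=\sum_{a\in\cA}g_a\chi_a$. For $a\in\cA$, triangularity gives
$\chi_aR^{-1}=R_a^{-1}\oplus0$, where $R_a$ is the upper left $a\times a$ corner
of $R$, and also $R_aR_a^\dagger=1-V_aV_a^\dagger$. Therefore
\begin{equation}
G^\dagger G=(R^{-1})^\dagger JR^{-1}
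=\sum_{a\in\cA}g_a\big[(1-V_aV_a^\dagger)^{-1}\oplus0\big].
\end{equation}
Inserting this in $\cE=\tr G^\dagger G(UDU^\dagger+VDV^\dagger)$, we obtain
\begin{equation}
\cE(U,V)=\sum_{a\in\cA}g_a\tr\Big[(1-V_aV_a^\dagger)^{-1}
\big(U_aDU_a^\dagger+V_aDV_a^\dagger\big)\Big].
\label{key}
\end{equation}

Formula (\ref{key}) has two consequences. First, with
\begin{equation}
h(U)=\cE(U,0)=\sum_{a\in\cA}g_a\tr U_aDU_a^\dagger ,
\end{equation}
we have
\begin{equation}
\cE(U,V)\ge h(U)+J_r\|V\|^2,\qquad h(U)\ge J_r\|U\|^2 .
\label{low}
\end{equation}
Second, for $V\ne0$ every term of $\cE(U,tV)$ is nondecreasing in $t\ge0$. The
term $a=r$ has positive derivative for $t>0$. Since $UDU^\dagger\ge1$, it
diverges when the largest eigenvalue of $t^2VV^\dagger$ approaches one. Hence
{\it along every ray in $\mathcal{F}_U$ the level increases strictly from $h(U)$
to infinity.}

We introduce the spaces
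\begin{equation}
S=\{(U,V):\cE(U,V)\le N\},\qquad Y=\{U:UU^\dagger=1,\ h(U)\le N\}.
\end{equation}
The scaling $V\to tV$ is an equivariant deformation retraction of $S$ onto $Y$.

Split $U=(U_<,U_>)$ into the columns $n\le k$ and $n>k$. For $U\in Y$,
\begin{equation}
\operatorname{rank}U_<=r .
\label{rank}
\end{equation}
Otherwise some unit vector in the row space of $U$ would be supported on $n>k$,
and (\ref{low}) would give $h(U)\ge J_r(k+1)>N$.

\subsection{Raising the level}

The charges fix the level exactly, whereas $S$ is defined by an inequality.
To compare the two we construct a continuous equivariant map
$\Phi(U,V,e)\in\mathcal{F}_U$, defined for $(U,V)\in S$ and
$\cE(U,V)\le e\le N$, such that
\begin{equation}
\cE\big(U,\Phi(U,V,e)\big)=e,\qquad \Phi\big(U,V,\cE(U,V)\big)=V .
\label{Phi}
\end{equation}
For $V\ne0$ one could simply rescale $V$. The difficulty is to choose a direction
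continuously near $V=0$. We do so by an equivariant version of the standard
shift argument which contracts the sphere of a Hilbert space.

Let $U\in Y$. Given any $V_>$ supported on $n>k$, put
\begin{equation}
\Xi=U_>V_>^T-V_>U_>^T,\qquad
V_<=-\tfrac12\Big[U_<^\dagger(U_<U_<^\dagger)^{-1}\Xi\Big]^T ,
\end{equation}
which makes sense by (\ref{rank}). Since $\Xi$ is antisymmetric,
$U_<V_<^T-V_<U_<^T=-\Xi$, so $(V_<,V_>)\in\mathcal{F}_U$. Subtracting this
element, we may parametrize $\mathcal{F}_U$ linearly by pairs $(V^0,V_>)$, where
$V^0\in\mathcal{F}_U$ is supported on $n\le k$ and $V_>$ is unconstrained. This
parametrization is continuous in $U$ and equivariant.

Let $p_1<p_2<\cdots$ be the primes larger than $k$. Define $f_j(U)$ to be the
matrix whose only nonzero entries lie in the first row and are
\begin{equation}
(f_j)_{1,\,np_j}\ \propto\ \big(\overline{U_{1n}}\big)^{p_j},\qquad n=1,\dots,k,
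\end{equation}
with the positive common factor fixed by $\|f_j\|=1$. These entries do not all
vanish, again by (\ref{rank}). The $f_j$ have disjoint supports in $n>k$, so they
are orthonormal. They transform like $V$, namely
$f_j(Ue^{i\theta D})=f_j(U)e^{-i\theta D}$. Consider
\begin{equation}
\Sigma_UV_>=V_>+\sum_j(f_j,V_>)\,(f_{j+1}-f_j).
\end{equation}
The terms with $j\ge m$ contribute at most twice the norm of the columns
$n\ge p_m$ of $V_>$, so this expression is jointly continuous in $U$ and $V_>$.
The operator $\Sigma_U$ shifts $f_j$ to $f_{j+1}$ and fixes their orthogonal
complement. It is an isometry, its only eigenvalue is $1$, and its range is
orthogonal to $f_1$. Hence for $(V^0,V_>)\ne0$ the two straight segments
\begin{equation}
(V^0,V_>)\ \longrightarrow\ (V^0,\Sigma_UV_>)\ \longrightarrow\ (0,f_1)
\end{equation}
avoid the origin. They define a continuous equivariant family $c_\tau$,
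$0\le\tau\le1$, of maps of $\mathcal{F}_U\setminus\{0\}$ to itself. Here $c_0$ is
the identity, and $c_1(V)=\sigma(U)$ does not depend on $V$.

Now write $\delta=e-\cE(U,V)$. For $V\ne0$ put $W=c_\tau(V)$ with
$\tau=\min(1,\delta/\|V\|)$, and for $V=0$ put $W=\sigma(U)$. We define
$\Phi=tW$, where $t\ge0$ is the unique solution of $\cE(U,tW)=e$. This satisfies
(\ref{Phi}) and is equivariant.

It remains to check continuity. Away from $(V,\delta)=(0,0)$ the direction $W$ is
continuous, because $\tau=1$ near any point with $V=0$ and $\delta>0$. There $t$
is continuous as well, by strict monotonicity along rays. At $(V,\delta)=(0,0)$
we have $\Phi=0$, and continuity follows from $J_r\|\Phi\|^2\le e-h(U)$, whose
right hand side vanishes at such a point.

Let $\Lambda_0\subset\Lambda(N)$ be the subset $y=0$, which is also the subset
$\cE=N$ of $S$. Increasing $e$ linearly from $\cE(U,V)$ to $N$ gives an
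equivariant deformation retraction of $S$ onto $\Lambda_0$.

\subsection{Removing the transverse coordinates}

The constraints on $y$ say that the $x^\alpha$ with $\alpha>2r$ are
$\omega$-orthogonal to one another and to $x^1,\dots,x^{2r}$. To keep them when
$V$ changes, we use Kato's adiabatic transport~\cite{Kato}.

Let $\hat L$ be the invertible $2r\times2r$ block of $L$. The operator
\begin{equation}
Pf=\sum_{i,j\le2r}x^i(\hat L^{-1})_{ij}\,\omega(x^j,f)
\end{equation}
is a bounded projection of $\cH$ onto the span of $x^1,\dots,x^{2r}$, and
$\omega(Pf,g)=\omega(f,Pg)$. Let $P(t)$ belong to the curve $(U,tV)$, and let
$T(U,V)$ be the value at $t=1$ of the solution of
\begin{equation}
\dot T=[\dot P,P]\,T,\qquad T(0)=1 .
\end{equation}
The commutator is skew with respect to $\omega$, so $T$ preserves $\omega$. From
$P\dot PP=0$ and $\dot P=\dot PP+P\dot P$ one sees that $P(t)T(t)$ obeys the same
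equation as $T(t)$. Thus $P(t)T(t)=T(t)P(0)$. The operator $T(U,V)$ is bounded
and invertible, and depends continuously and equivariantly on $(U,V)$.

Given $(U,V,y)\in\Lambda(N)$, put $\delta=\langle|y'|^2\rangle=N-\cE(U,V)$ and
\begin{equation}
V_\tau=\Phi\big(U,V,\cE(U,V)+\tau\delta\big),\qquad
y_\tau=\lambda_\tau\,T(U,V_\tau)\,T(U,V)^{-1}y .
\end{equation}
Here $T$ acts on each component of $y$, and $\lambda_\tau\ge0$ is fixed by
$\langle|y_\tau'|^2\rangle=(1-\tau)\delta$. If $y=0$ we set $y_\tau=0$. This is
continuous also at $y=0$, since the norm of $y_\tau$ never exceeds that of $y$.
The constraints on $y$ are homogeneous and are preserved by the transport, and
the total level remains $N$. We have therefore obtained an equivariant
deformation retraction of $\Lambda(N)$ onto $\Lambda_0$.

None of our deformations has changed $U$. Combining
$\Lambda(N)\simeq\Lambda_0\simeq S\simeq Y$, we conclude that
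\begin{equation}
\pi:\Lambda(N)\to Y,\qquad \pi(U,V,y)=U,
\label{pi}
\end{equation}
is a $U(1)$-equivariant homotopy equivalence. The map $\pi$ itself is
equivariant under the larger group $\Gamma=K\times U(1)$.

\subsection{Removing the high modes}

The last step uses the familiar gradient flow on a flag manifold~\cite{DKV}.
For a bounded real diagonal matrix $\eta$, define
\begin{equation}
\psi_s(U)=G_s^{-1}Ue^{-s\eta},\qquad G_sG_s^\dagger=Ue^{-2s\eta}U^\dagger ,
\end{equation}
with $G_s$ triangular. This is $\Gamma$-equivariant, and on flags it is the flow
$F_a\to F_ae^{-s\eta}$. The orthogonal projectors $P_a=U_a^\dagger U_a$,
$a\in\cA$, evolve by $dP_a/ds=-\eta P_a-P_a\eta+2P_a\eta P_a$. Using
$h=\sum_ag_a\tr P_aD$ and $\sum_n|(P_a)_{mn}|^2=(P_a)_{mm}$, we find
\begin{equation}
\frac{dh}{ds}=-\sum_{a\in\cA}g_a\sum_{m,n}|(P_a)_{mn}|^2(\eta_m-\eta_n)(m-n).
\label{dh}
\end{equation}
The sums converge absolutely because $\tr P_aD<\infty$. Thus $h$ cannot increase
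if $\eta_n$ is nondecreasing in $n$.

Take first $\eta_n=0$ for $n\le k$ and $\eta_n=1$ for $n>k$. By (\ref{rank}),
$\psi_s$ extends continuously to $e^{-s}=0$. It retracts $Y$ onto the compact set
$Y_k=\{U\in Y:U_>=0\}$.

On matrices with $k$ columns we may now take $\eta=D$. As $s\to-\infty$, the
subspace $F_ae^{-sD}$ tends to the coordinate subspace spanned by the directions
$w_1,\dots,w_a$, where $w=w(U)$. By monotonicity,
\begin{equation}
\sup_{s\in\mathbb{R}}h(\psi_sU)=\sum_{a\in\cA}g_a(w_1+\dots+w_a)
=\varepsilon(w(U)).
\end{equation}
This shows that $Z(N)$ is a closed subset of $Y_k$. It also shows that the
compact sets $\psi_s(Y_k)$, which decrease with $s\ge0$, have intersection
$Z(N)$. Indeed, $U\in\psi_s(Y_k)$ means $h(\psi_{-s}U)\le N$. Consequently
$\psi_s(Y_k)$ lies in any given neighborhood of $Z(N)$ once $s$ is large.

To finish we use Jaworowski's theorem~\cite{Jaw} in the following form. A compact
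invariant subset of a finite dimensional representation of a compact Lie group
is an equivariant retract of a neighborhood, provided that the fixed set of each
closed subgroup in it is a Euclidean neighborhood retract. The sets $Y_k$ and
$Z(N)$ in $\mathbb{C}^{r\times k}$ are compact and semialgebraic. So are their
fixed sets, which are therefore triangulable, and the theorem applies. Let
$\rho_Y$ and $\rho_Z$ be the resulting $\Gamma$-equivariant retractions.

Choose $s$ so large that, for every $U\in\psi_s(Y_k)$, the point $\rho_Z(U)$ is
defined and the segment from $U$ to $\rho_Z(U)$ lies in the domain of $\rho_Y$.
Put $q=\rho_Z\circ\psi_s:Y_k\to Z(N)$. Applying $\rho_Y$ to these segments shows
that $q$ is homotopic within $Y_k$ to $\psi_s$, and hence to the identity.
On $Z(N)$ we have $q=\psi_s$, which is homotopic to the identity within $Z(N)$
because the flow preserves labels. All these homotopies are equivariant, so
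\begin{equation}
Z(N)\hookrightarrow Y\quad
\text{is a $\Gamma$-equivariant homotopy equivalence.}
\label{ZY}
\end{equation}
Together with (\ref{pi}), this proves the main result.

If the level is only required to be at most $N$, one may scale $y$ to zero and
land in $S$. The same space $Z(N)$ therefore gives the homotopy type of the
energy sublevel sets of Ref.~\cite{AGL}, for every free step-two Carnot group and
every nonzero vertical endpoint.

\section{Topology of Supertubes with General Angular Momenta}

\subsection{Connectedness and homotopy groups}

The lowest wall comes from $w=(1,\dots,r)$, since
\begin{equation}
\varepsilon(w)-N_0=\sum_{a\in\cA}g_a\Big(w_1+\dots+w_a-\frac{a(a+1)}2\Big),
\qquad N_0=\sum_aaJ_a .
\label{excess}
\end{equation}
Thus supertubes exist precisely for $N\ge N_0$, which is Brockett's bound.
We have $\tr P_aD\ge a(a+1)/2$, with equality only for the span of the first $a$
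directions. By (\ref{low}), $\Lambda(N_0)$ is then the $K$-orbit of the curve
$z_a=\sqrt{J_a}\,e^{ia\phi}$, $y=0$. For $r=1$ this is the rigid circle of
Ref.~\cite{BHO}. From now on we assume $N\ge N_0$.

Let $\ell_*\ge1$ be the smallest value of $\ell(w)$ among the labels with
$\varepsilon(w)>N$, and let $b$ be the number of those labels which attain it.
We claim that $\Lambda(N)$ is path connected and that
\begin{equation}
\pi_j(\Lambda(N))=0\quad(j<2\ell_*-1),\qquad
\pi_{2\ell_*-1}(\Lambda(N))=\mathbb{Z}^b .
\label{conn}
\end{equation}
The union $Z_\infty$ of all the $Z(N)$, with the direct limit topology, is the
infinite Stiefel manifold and is contractible. With $X_\infty=Z_\infty/K$ we get
\begin{equation}
\pi_j(Z(N))\cong\pi_{j+1}(Z_\infty,Z(N))\cong\pi_{j+1}(X_\infty,X(N)).
\end{equation}
The complex $X(N)$ has one vertex and only even cells, so it is simply connected.
The cells of $X_\infty$ outside it are also even, and the lowest ones are $b$
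cells of dimension $2\ell_*$. The relative Hurewicz theorem gives (\ref{conn}).
In particular, {\it any two supertubes with the same charges and the same
nonzero $L^{ij}$ are joined by a path of flat deformations.}

We can also find the fundamental group of the moduli space itself. Define
\begin{equation}
I=\{a:\ J_a-J_{a+1}>N-N_0\}\subset\cA .
\end{equation}
We shall show that $\cM(N)$ is simply connected if $I$ is empty, and that
otherwise
\begin{equation}
\pi_1(\cM(N))\cong\mathbb{Z}^{|I|-1}\oplus\mathbb{Z}_\nu,\qquad
\nu=\gcd\Big\{\frac{a(a+1)}2:\ a\in I\Big\}.
\label{pi1}
\end{equation}

There is one label with $\ell=1$ for each $a\in\cA$. It is obtained by exchanging
$a$ and $a+1$ in $(1,\dots,r+1)$ and dropping the last entry, and it has
$\varepsilon=N_0+g_a$. So (\ref{conn}) gives $\pi_1(Z(N))\cong\mathbb{Z}^{|I|}$.
If $I$ is empty the claim follows, because passing to the quotient by a compact
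connected Lie group is surjective on fundamental groups (\cite{Bredon},
Section II.6).

Suppose that $a\in I$. Then the $a$-th term of (\ref{excess}) vanishes for every
label with $\varepsilon(w)\le N$. Hence $F_a$ is the span of the first $a$
directions throughout $Z(N)$, and the upper left $a\times a$ minor $\Delta_a(U)$
has modulus one. The map $(\Delta_a)_{a\in I}:Z(N)\to U(1)^{|I|}$ is surjective
on $\pi_1$, as one sees by restricting it to $Z(N_0)\cong K$. Both groups are
$\mathbb{Z}^{|I|}$, so it is an isomorphism on $\pi_1$. Along an orbit of the
circle, $\Delta_a$ winds $a(a+1)/2$ times.

The circle also acts freely when $I$ is nonempty. If $U$ were fixed by
$\mathbb{Z}_m$ with $m\ge2$, all the $w_a(U)$ would be multiples of $m$, so that
$N\ge2N_0$. This contradicts $N<N_0+J_1\le2N_0$. The homotopy sequence of the
circle bundle now identifies $\pi_1(\cM(N))$ with $\mathbb{Z}^{|I|}$ modulo the
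vector $(a(a+1)/2)_{a\in I}$, which proves (\ref{pi1}).

For example, closed tubes with two equal spins have $\pi_1=\mathbb{Z}_3$ for
$3J\le Q_0Q_1<4J$. With four equal spins, $\pi_1=\mathbb{Z}_{10}$ for
$10J\le Q_0Q_1<11J$. Both moduli spaces are simply connected for all larger
charges.

\subsection{Walls}

Let $N<N'$. If $(N,N']$ contains no wall, then $Z(N)=Z(N')$, and the two moduli
spaces are homotopy equivalent. Otherwise the inclusion of $Z(N)$ in $Z(N')$
defines a natural map $\cM(N)\to\cM(N')$ up to homotopy. We claim that this map
is never a rational homology equivalence.

Let $\ell$ be the smallest $\ell(w)$ among the new labels. The first nonzero
rational cohomology group of the pair $(X(N'),X(N))$ is then in degree $2\ell$.
Since $K$ is connected, the Serre spectral sequence shows that the same holds for
$(Z(N'),Z(N))$. The spectral sequence of the Borel fibration over $BU(1)$ carries
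this lowest group to the equivariant cohomology of the pair. The circle has
finite stabilizers, so the rational equivariant cohomology is that of the pair
of quotients. It is therefore nonzero in degree $2\ell$, as claimed.

The walls are seen most directly in the space of shapes $\cM(N)/K$, in which
tubes related by the rotations $K$ are identified. If $N$ is not a wall, the
Poincar\'e series of its rational \v{C}ech cohomology is
\begin{equation}
P(t)=\frac1{1-t^2}\sum_{w:\ \varepsilon(w)<N}t^{2\ell(w)} .
\label{Poin}
\end{equation}
Thus the spaces of shapes in different chambers have different Betti numbers.

To derive (\ref{Poin}), we check that $\Gamma$ has finite stabilizers on
$\Lambda(N)$. As $K$ acts freely, a point with a continuous stabilizer satisfies
\begin{equation}
\xi U=UD,\qquad \xi V=-VD,\qquad y'=0
\end{equation}
for some Hermitian $\xi$ commuting with $J$. The first equation gives
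$\xi=UDU^\dagger>0$, and the second then forces $V=0$. After $\xi$ is
diagonalized by $K$, each row of $U$ is supported in a single column. Hence
$N=h(U)$ is a wall, which we have excluded. Using (\ref{pi}) and (\ref{ZY}), we
obtain
\begin{equation}
\check H^*(\Lambda(N)/\Gamma;\mathbb{Q})\cong H^*_\Gamma(\Lambda(N);\mathbb{Q})
\cong H^*_\Gamma(Z(N);\mathbb{Q})\cong H^*_{U(1)}(X(N);\mathbb{Q}).
\end{equation}
The spaces $X(N)$ and $BU(1)$ have only even cohomology. The spectral sequence
for the last group therefore degenerates, and (\ref{Poin}) follows.

Finally, suppose that $d\le2r+1$, as is the case for a generic angular momentum,
and that $N$ is not a wall. Then the main result determines $\Lambda(N)$ up to
diffeomorphism. The transverse constraints are now linear in $y$, so the triples
$(U,V,y)$ form an open subset of a smooth vector bundle over the Hilbert manifold
$UU^\dagger=1$. The level has nonzero derivative under the scaling of $y$ if
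$y\ne0$, and under the scaling of $V$ if $y=0$ and $V\ne0$. If both vanish, we
apply (\ref{dh}) with $\eta$ a step function. Some such $\eta$ gives a nonzero
derivative unless all the $P_a$ are diagonal, in which case $h(U)$ is a wall.

So $\Lambda(N)$ is a smooth, separable, infinite dimensional Hilbert manifold.
Two such manifolds are diffeomorphic whenever they are homotopy
equivalent~\cite{BK,EE}. For planar tubes with $Q_0Q_1/J$ not an integer, for
instance, $\Lambda$ is diffeomorphic to the product of $S^{2k-1}$ with a Hilbert
space.

\section{Conclusions}

We have determined the homotopy type of the phase moduli space of closed and open
supertubes, with all components of a nonzero angular momentum fixed. Although
the flat directions involve arbitrary functions, their topology is carried by
the finitely many Schubert cells with $\sum_aw_aJ_a\le N$. The rigidity at
$Q_0Q_1=J$ and the connectedness found in Ref.~\cite{BHO} are the first features
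of this structure. Beyond them lie a fundamental group which is nontrivial near
the existence bound when $r\ge2$, and an infinite sequence of walls at which the
topology changes. The new cells at each wall are associated with the tubes
$z_a=\sqrt{J_a}\,e^{iw_a\phi}$.

Our analysis is classical and bosonic. It does not cover $L=0$, and it does not
exclude self-intersecting cross sections. We have not addressed the volume of the
moduli space. It would be interesting to know whether the torsion in (\ref{pi1})
appears as a discrete holonomy for quantized supertubes, and whether the walls
have a signature in the corresponding supergravity solutions.

\end{document}
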